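\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Proof of the solid-to-solid isostructural transition in the hard sphere/attractive Yukawa crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defect-free face-centered-cubic crystal of hard spheres with an attractive Yukawa tail has a first order isostructural transition when the temperature is low enough and the tail short enough. The temperature and the range both remain finite, and no mean field, cell or perturbative approximation is made. The coexistence pressure is asymptotically $2\sqrt2\,\kappa\epsilon\sigma^{-2}\exp(-2\epsilon/k_BT)$, with an exact prefactor, and the jumps of volume and energy are also obtained. The transition survives at a fixed positive temperature however short the range is. The same results hold for the Asakura-Oosawa depletion potential.
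\end{abstract}

\pacs{64.70.Kb, 05.20.-y, 82.70.Dd}
\maketitle

\section{Introduction}

A nonadsorbing polymer added to a colloidal suspension induces an attraction whose range is set by the polymer size \cite{AO}. Hard spheres with a very narrow attractive well are therefore realistic systems. Simulations by Bolhuis, Hagen and Frenkel \cite{Bolhuis} showed that their face-centered-cubic (fcc) solid separates into an expanded and a condensed phase of the same structure when the well is narrower than about $7\%$ of the diameter $\sigma$.

This transition was soon reproduced by variational and density functional theories \cite{Tejero}. For the hard sphere/attractive Yukawa (HSAY) system, Rasc\'on, Mederos and Navascu\'es \cite{Rascon95} calculated the phase diagram for inverse ranges $25\le\kappa\sigma\le67$. They found a critical temperature $T_c$ which falls almost linearly with $\kappa$ and lies about $13.5\%$ above the simulations. They also stressed how sensitive the outcome is to the approximations used. Later perturbation theories and simulations gave more accurate phase diagrams for narrow wells \cite{Later}. To our knowledge, however, the transition has never been derived from the partition function with controlled errors.

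Rigorous results concern other situations. Transitions of continuous systems have been proved for Kac-type and saturated interactions \cite{LMP} and, very recently, for radial pair potentials constructed for the purpose \cite{OpenAI}. Phase coexistence is known for a scalar gradient field with a special potential \cite{BK}, and a non-convex elastic free energy has been obtained by adding a null Lagrangian to a lattice Hamiltonian \cite{KL}. Closest to our setting, hard spheres which keep the neighbour structure of the fcc lattice are known to have long-range orientational order \cite{Gaal}.

Here we prove the existence of the solid-solid transition for the HSAY potential,
\begin{equation}
\varphi(r)=\begin{cases}\infty,& r<\sigma,\\[2pt]
-\epsilon\,\dfrac{e^{-\kappa(r-\sigma)}}{r/\sigma},& r\ge\sigma,\end{cases}
\end{equation}
and we show that it takes place at a pressure asymptotically equal to
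\begin{equation}
P_*=2\sqrt2\,\frac{\kappa\epsilon}{\sigma^2}\,e^{-2\epsilon/k_BT}.
\label{Pstar}
\end{equation}
As in Ref.~\cite{Rascon95}, the solid is taken to be an fcc crystal without defects. Within that class all configurations are integrated over. The proof requires $\epsilon/k_BT$ and $P_*\sigma^3/k_BT$ to exceed a fixed constant. The second condition says that the expanded solid is close to close packing.

Section II defines the crystal and derives bounds on its free energy. In section III we state and prove the main theorem and compare it with earlier work.

\section{Free energy bounds for the fcc solid}

The usual contour methods need a convergent expansion around each phase, and we know of none for the vibrations of a hard sphere (HS) solid. We rely on two other facts. First, after a change of length scale both solids become the same HS crystal near close packing, whose configuration space is a polytope \cite{SW}. Its unknown entropy then cancels from the coexistence condition. Second, regions with different lattice spacings cannot share one lattice without shear \cite{Coherent}, and we shall show that shear costs entropy.

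{\it The crystal.} We set $\sigma=1$. The close-packed lattice is generated by unit vectors $a_1,a_2,a_3$ with $a_1\cdot a_2=a_2\cdot a_3=-1/2$ and $a_1\cdot a_3=0$. Its six bond directions $e_\alpha$ are
\[
a_1,\quad a_2,\quad a_3,\quad a_1+a_2,\quad a_2+a_3,\quad a_1+a_2+a_3 ,
\]
the edges of a regular tetrahedron. The six bonds $b=(i-e_\alpha,i)$ form the {\it lower star} of site $i$, and the six bonds $(i,i+e_\alpha)$ its {\it upper star}.

Particle $i$ is at $y_i=\lambda i+u_i$, where $u$ has period $n$ along each $a_k$ and $n$ is a power of 2. There are $N=n^3$ particles, with volume $v=v_0\lambda^3$ each, where $v_0=1/\sqrt2$. For each bond we define
\[
d_b=y_i-y_{i-e_\alpha}-e_\alpha,\qquad \xi_b=|e_\alpha+d_b|-1,\qquad
\ell_b=e_\alpha\cdot d_b=\lambda-1+(Du)_b ,
\]
with $(Du)_b=e_\alpha\cdot(u_i-u_{i-e_\alpha})$. Thus $\xi_b\ge0$ is the gap between two spheres and $\ell_b$ is its linear part. The {\it crystal} is the set of configurations with
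\begin{equation}
|d_b|\le 1/10\quad\text{for every bond}.
\label{crystal}
\end{equation}
Global translations are removed by requiring $|y_0|\le1$. Let $U$ be the total energy, periodic images included, and $\beta=1/k_BT$. The {\it weight} of a set of configurations at given $\lambda$ is the integral over it of $\exp[-\beta U-\beta PN(v-v_0)]$. A further integration over the volume gives the isobaric ensemble.

We use the variables
\[
K=\beta\epsilon,\qquad \Gamma=\kappa K,\qquad \Pi=\beta Pv_0/2,\qquad \Pi_*=\Gamma e^{-2K},
\]
so that $\Pi/\Pi_*=P/P_*$. We always assume $1/2\le P/P_*\le2$. The tail $f(\xi)=-\varphi(1+\xi)/\epsilon$ will enter only through
\begin{equation}
\max\{0,\,1-(\kappa+1)\xi\}\le f(\xi)\le e^{-\kappa\xi}.
\label{tail}
\end{equation}

Parameters are chosen in the following order. A small tolerance $\zeta$ comes first. Next comes a block size $L$, a power of 2 which is large depending on $\zeta$. Then $K$ and $\Pi_*$ are taken larger than a threshold depending on $L$. Finally $N\to\infty$. The letter $C$ denotes absolute constants, and terms $o(N)$ are uniform in $P$ and $\lambda$.

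{\it Reduction to bonds.} Two sites at distance $r$ are joined by at most $\sqrt2\,r$ bonds. By (\ref{crystal}), particles which are not nearest neighbours are then at least $0.85\,r>1.2$ apart. Their contribution to $-\beta U$ lies between $0$ and $CKe^{-\kappa/5}N\le N/L$.

To distribute the pressure term among the bonds we need a discrete Korn inequality. For real numbers $z_a,w_a$ ($a=0,\dots,3$) with zero sums,
\begin{align*}
\sum_{a<c}(z_a-z_c)^2(w_a-w_c)^2&=4\sum_a z_a^2w_a^2+|z|^2|w|^2+2(z\cdot w)^2\\
&\ge\frac1{16}\sum_{a<c}(z_a-z_c)^2\sum_{a<c}(w_a-w_c)^2 .
\end{align*}
The inequality involves only differences, and it extends to moduli of complex numbers by adding real and imaginary parts. Apply it to $z_a=e^{{\rm i}k\cdot r_a}$ and $w_a=r_a\cdot\hat u(k)$, where $r_a$ are the vertices of the tetrahedron and $\hat u$ is the Fourier transform of $u$. Since $\sum_\alpha|e_\alpha\cdot\hat u|^2=2|\hat u|^2$, summing over $k$ and adding the uniform part gives $\sum|d_b|^2\le8\sum\ell_b^2$.

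The identity $\xi_b-\ell_b=(|d_b|^2-\xi_b^2)/2$ shows that
\begin{equation}
0\le\xi_b-\ell_b\le|d_b|^2/2 .
\label{xil}
\end{equation}
Hence $\ell_b^2\le\xi_b^2+|d_b|^2/400$, and so $\sum|d_b|^2\le\frac{25}3\sum\xi_b^2$. Using (\ref{xil}) again,
\[
6N(\lambda-1)=\sum_b\ell_b\ge\sum_b\left(\xi_b-5\xi_b^2+|d_b|^2/10\right).
\]
In particular $1\le\lambda\le1.1$. As $\beta P(v-v_0)=2\Pi(\lambda^3-1)\ge6\Pi(\lambda-1)$, the integrand of any weight is at most $e^{N/L}\prod_bw_b$, where
\begin{equation}
w_b=\exp\left[Ke^{-\kappa\xi_b}-\Pi(\xi_b-5\xi_b^2)-\Pi|d_b|^2/10\right].
\end{equation}
Because $\xi_b\le1/10$, we also have
\begin{equation}
w_b\,e^{\Pi\xi_b/4+\Pi|d_b|^2/20}\le\tilde w_b\equiv\exp\left[Ke^{-\kappa\xi_b}-\Pi\xi_b/4-\Pi|d_b|^2/20\right].
\label{wt}
\end{equation}
Both $w_b$ and $\tilde w_b$ are understood to vanish unless $\xi_b\ge0$ and $|d_b|\le1/10$.

{\it The reference system.} Consider the lattice with period $L$ and assign a number $g_b$ to each of its $6L^3$ bonds. Let $\Omega(g)$ be the volume of the polytope
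\[
{\cal P}(g)=\{u:\ u_0=0,\ \ g_b+(Du)_b\ge0\ \text{for all }b\},
\]
whose dimension is $m=3L^3-3$. We write $g_\alpha$ for the mean of $g$ over the bonds of direction $\alpha$, $\bar g$ for the mean over all bonds, and
\[
\Phi(g)=\sum_\alpha|g_\alpha-1|,\qquad \Omega_L=\Omega(1),\qquad S=L^{-3}\ln\Omega_L-3-3\ln2 .
\]
Displacements $|u_i|\le1/2$ are allowed in ${\cal P}(1)$, so $S\ge-C$.

By the Brunn-Minkowski inequality $\ln\Omega$ is concave. It is also invariant under the lattice symmetries, which act transitively on the bonds. Averaging $g$ over translations therefore cannot decrease $\Omega$. Averaging over all symmetries and rescaling gives, for $\bar g>0$,
\begin{equation}
\Omega(g)\le\bar g^{\,m}\,\Omega_L .
\label{dom}
\end{equation}

We need a strict form of (\ref{dom}), showing that shear costs an extensive entropy. Results of this type are known for scalar height functions \cite{Sheffield}. Our proof for vector displacements uses Knothe's map, in the spirit of transport proofs of refined Brunn-Minkowski inequalities \cite{Knothe}.

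\medskip\noindent{\bf Lemma 1.} {\it For every $\zeta\in(0,1)$ there is $t\in(0,1/8]$ such that, for all large $L$ and all $g$,}
\begin{equation}
\ln\Omega(g)\le\ln\Omega_L+3+L^3\left[3(\bar g-1)-t\left(\Phi(g)-\zeta\right)\right].
\label{strict}
\end{equation}

\noindent{\it Proof.} We first show that for each $\gamma\in(0,1)$ there is $c_\gamma>0$ such that, for large $L$,
\begin{equation}
\Omega(g)\le e^{-c_\gamma L^3}\Omega_L\quad\text{if }\bar g=1\text{ and }g_\alpha\le1-\gamma\text{ for some }\alpha .
\label{claim}
\end{equation}
We may assume that $g$ is translation invariant and that $\Omega(g)>0$.

Put $a=\gamma/8$ and draw $k$ bonds $b_1,\dots,b_k$ of direction $\alpha$, independently and uniformly. For $u$ uniform in ${\cal P}(1)$ let $X=1+Du$. Let $z_j$ be $X_{b_j}$ plus an independent noise uniform in $[0,a]$. Given the bonds, $z=(z_1,\dots,z_k)$ has a log-concave density $\rho$. Define $\rho_1$ and $\rho_{1/2}$ in the same way, with $1$ replaced by $g$ and by $(1+g)/2$. By translation invariance the mean of $z_j$ is $1+a/2$ under $\rho$ and $g_\alpha+a/2$ under $\rho_1$.

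The number $a^k\Omega_L\rho(z)$ is the volume of the convex set of those $u$ which are compatible with $z$, and similarly for the other two densities. Brunn-Minkowski and (\ref{dom}) therefore give
\[
\rho_{1/2}\!\left(\frac{z+z'}2\right)\ge\left[\frac{\Omega(g)}{\Omega_L}\,\rho(z)\rho_1(z')\right]^{1/2}.
\]
Let $T$ be the Knothe map from $\rho$ to $\rho_1$. Its component $T_j\ge0$ depends only on $z_1,\dots,z_j$ and increases with $z_j$. With $T_j'=\partial T_j/\partial z_j$, it satisfies $\rho_1(T)\prod_jT_j'=\rho$. Set $z'=T(z)$, multiply by the Jacobian $\prod_j(1+T_j')/2$ and integrate. This gives
\[
1\ge\left[\frac{\Omega(g)}{\Omega_L}\right]^{1/2}\Big\langle\prod_j\frac{1+T_j'}{2\sqrt{T_j'}}\Big\rangle .
\]
Now $\ln[(1+s)/2\sqrt s]\ge(1-s)_+^2/8$, so Jensen's inequality yields
\begin{equation}
\ln\frac{\Omega_L}{\Omega(g)}\ge\frac14\sum_{j=1}^k\left\langle(1-T_j')_+\right\rangle^2 .
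\label{gain}
\end{equation}
Here and below the averages include the choice of the bonds.

Fix $j$ and let $W=(b_l,z_l)_{l<j}$. For a small $r>0$, call a bond $b$ of direction $\alpha$ {\it blocked} if ${\rm Prob}(X_b\le a\,|\,W)<r$. Let $B$ be the set of blocked bonds. Suppose that $b_j\notin B$. The conditional law of $z_j$ is then log-concave and gives mass at least $r$ to $[0,2a]$. Its hazard rate (density divided by tail probability) is increasing, so it is at least $r/2a$ beyond $2a$. Since $T_j\ge0$,
\[
z_j-T_j\le2a+\int_{2a}^{\max(z_j,2a)}(1-T_j')_+\,ds .
\]
By the bound on the hazard rate, the conditional mean of the integral is at most $2a/r$ times that of $(1-T_j')_+$. When $b_j\in B$ we use instead $z_j-T_j\le z_j$ and the Cauchy-Schwarz inequality. A nonnegative log-concave variable satisfies $\langle z_j^2\rangle\le2\langle z_j\rangle^2$, which is less than 9 here. Altogether,
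\begin{equation}
\gamma\le\langle z_j-T_j\rangle\le2a+\frac{2a}r\left\langle(1-T_j')_+\right\rangle+3\left(\frac{\langle|B|\rangle}{L^3}\right)^{1/2}.
\label{step}
\end{equation}

It remains to show that few bonds are blocked. For a fixed set $A$ of bonds, (\ref{dom}) implies
\[
{\rm Prob}(X_b>a\text{ for all }b\in A)\le\left(1-\frac{a|A|}{6L^3}\right)^m\le e^{-a|A|/3}.
\]
Let $n_A$ count the bonds of $A$ with $X_b\le a$, and define $H>0$ by $e^{-H}=e^{-a/6}-e^{-a/3}$. Summing over the possible sets of such bonds gives
\[
\langle e^{-Hn_A}\rangle\le(e^{-H}+e^{-a/3})^{|A|}=e^{-a|A|/6}.
\]
Apply the Gibbs variational inequality to the law of $X$ given $W$, with $A=B$, and average over $W$. The result is
\[
\frac a6\langle|B|\rangle\le H\langle n_B\rangle+I(X;W),
\]
where $I$ is the mutual information. By the definition of $B$, $\langle n_B\rangle\le rL^3$. Each $z_l$ is nonnegative with mean at most $3/2$, so its entropy is less than $\ln5$. Its noise has entropy $\ln a$. Hence $I\le k\ln(5/a)$.

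We can therefore choose $r$ and $\nu>0$, depending only on $\gamma$, so that with $k=\lfloor\nu L^3\rfloor$ the last term of (\ref{step}) is at most $\gamma/4$. Then $\langle(1-T_j')_+\rangle\ge2r$ for every $j$. The right side of (\ref{gain}) is at least $kr^2$, which proves (\ref{claim}).

Now take any $g$ with $\Omega(g)>0$. All $g_\alpha$ are positive, so $\Phi\le6(\bar g+1)$. We have $\Omega(g)=\bar g^{\,m}\Omega(g/\bar g)$ and
\[
m\ln\bar g\le3+3L^3(\bar g-1)-m(\bar g-1-\ln\bar g).
\]
Put $\gamma=\zeta/100$. If $|\bar g-1|>\gamma$, then $\bar g-1-\ln\bar g$ exceeds a positive multiple of $\bar g+1$, and (\ref{strict}) follows for small $t$. If $|\bar g-1|\le\gamma$ and some $g_\alpha/\bar g\le1-\gamma$, then $\Phi\le13$ and (\ref{strict}) follows from (\ref{claim}) with $t\le c_\gamma/13$. In the remaining case $\Phi\le42\gamma<\zeta$, and (\ref{dom}) suffices. $\Box$

\medskip
From now on $t$ is the number given by Lemma 1. The logarithm of the isobaric partition function per particle will turn out to be close to
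\begin{equation}
q=S-3\ln\min(\Pi,\Pi_*).
\end{equation}

\noindent{\bf Lemma 2.} {\it The weight of the whole crystal, integrated over the volume, is at least $\exp[N(q-C\ln L/L)]$ for large $N$.}

\medskip\noindent{\it Proof.} In ${\cal P}(1)$ the gaps along a lattice line are nonnegative and add up to $L$. Thus $|Du|\le L$, and the Korn inequality gives $|u_i|\le CL^4$. Add a common translation ranging over a unit cube, to obtain a set of volume $\Omega_L$ in $3L^3$ dimensions.

Call {\it face sites} those sites of $\{0,\dots,L-1\}^3$ which have a coordinate equal to $L-1$. Divide the range of each of their displacements into cubes of side $1/L$. This produces at most $e^{CL^2\ln L}$ cells, so our set has a part $G$, lying in one cell, with volume at least $\Omega_Le^{-CL^2\ln L}$.

Tile the crystal with blocks of side $L$. In each block independently, take the displacements in $\tau G$, where $\tau=1/2\Pi$ or $\tau=1/2\Gamma$. Let $(\lambda-1)/\tau$ range over $[1+2/L,1+3/L]$. A bond between two blocks starts at a face site, and corresponding face displacements differ by at most $\sqrt3\,\tau/L$. Hence $\xi_b\ge\ell_b\ge0$ for every bond. Moreover $|d_b|\le CL^4\tau$, so (\ref{crystal}) holds and, by (\ref{xil}), $\sum\xi_b\le6N\tau(1+C/L)$. At each $\lambda$ these configurations have volume $\tau^{3N}|G|^{N/L^3}$.

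For $\tau=1/2\Pi$ we use $U\le0$ and $\beta P(v-v_0)\le3+C/L$. The exponent per particle is at least $S-3\ln\Pi-C\ln L/L$. For $\tau=1/2\Gamma$ we have $\beta P(v-v_0)\le C/L$, and (\ref{tail}) gives $-\beta U/N\ge6K-3-C/L$. The exponent is then at least $S-3\ln\Pi_*-C\ln L/L$. $\Box$

\medskip
{\it Upper bounds.} Put $M=L^5$. A bond with $|d_b|\le L^{-7}$ is called
\[
\text{{\it short} if }\ \xi_b\le2M/\Gamma,\qquad\text{{\it long} if }\ K/\kappa\le\xi_b\le M/\Pi .
\]
These two ranges are disjoint. A set of bonds is short (long) if all its members are short (long), and {\it mixed} otherwise.

The next lemma rests on counting six contacts against three degrees of freedom per particle, as in the study of sticky spheres \cite{Stell}.

\medskip\noindent{\bf Lemma 3.} {\it Fix the positions of the six particles $i-e_\alpha$. The integral over $y_i$ of the product of $\tilde w_b$ on the lower star of $i$ is at most $C\Pi^{-3}$. The part of it in which the star is mixed is at most $Ce^{-M/4}\Pi^{-3}$.}

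\medskip\noindent{\it Proof.} Write $x=\kappa\xi$ and $p=\Pi/\kappa\le2Ke^{-2K}$. Split the domain according to the order of the six gaps. Select the two smallest, $x_1\le x_2$, and then the smallest gap $x_3$ whose direction is not coplanar with theirs. A plane contains at most three of the $e_\alpha$. Of the other three gaps, one is therefore at least $x_2$ and two are at least $x_3$, so
\begin{equation}
\sum_be^{-x_b}\le e^{-x_1}+2e^{-x_2}+3e^{-x_3}=2\sum_{j=1}^3e^{-x_j}-(e^{-x_1}-e^{-x_3}).
\label{greedy}
\end{equation}

Three independent $e_\alpha$ form a matrix whose singular values are at least $(1-2^{-1/2})^{1/2}>0.54$. On the convex set (\ref{crystal}) each actual bond direction differs from $e_\alpha$ by less than $0.11$. The map $y_i\mapsto(x_1,x_2,x_3)$ is thus one-to-one, with $dy_i\le C\kappa^{-3}dx_1dx_2dx_3$. The integral is at most
\[
C\Pi^{-3}\int\prod_{j=1}^3F(x_j)\,dx_j,\qquad F(x)=p\exp(2Ke^{-x}-px/4).
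\]
The function $F$ is bounded by $2Ke^{-Kx}$ on $[0,1]$, by $2Ke^{-K}$ on $[1,K]$, and by $2pe^{-px/4}$ on $[K,\infty)$. Its integral is at most $C$, which proves the first statement.

Let $J_s=[0,M/K]$ and $J_l=[K,M/p]$. A mixed star falls under one of five cases.
\begin{enumerate}
\item Some $|d_b|>L^{-7}$. We have then discarded a factor at most $\exp(-\Pi L^{-14}/20)$.
\item A selected gap lies outside $J_s\cup J_l$. The integral of $F$ there is at most $Ce^{-M/4}+2K^2e^{-K}$.
\item $x_1\in J_s$ and $x_3\in J_l$. The last term of (\ref{greedy}) supplies a factor at most $e^{-K/2}$.
\item The selected gaps lie in $J_s$ and another exceeds $2M/K$. The slack in (\ref{greedy}) supplies a factor at most $\exp[-K(e^{-M/K}-e^{-2M/K})]\le e^{-M/2}$.
\item The selected gaps lie in $J_l$ and another exceeds $M/p$. Its unused pressure factor is at most $e^{-M/4}$.
\end{enumerate}
For large $K$ and $\Pi_*$ each of these is at most $Ce^{-M/4}$. $\Box$

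\medskip
To bound an integral over the whole crystal, order the sites lexicographically by their coordinates along $a_1,a_2,a_3$, and integrate from the last to the first. All $e_\alpha$ have nonnegative coordinates, so the lower neighbours of a site precede it. The same is true for blocks of side $L$. The only exceptions are the first layers along each axis. They form a connected set of $O(Ln^2)$ sites, and by (\ref{crystal}) they contribute a factor $e^{o(N)}$.

By Lemma 3, the configurations with more than $N/L^4$ mixed lower stars have weight at most
\begin{equation}
(C\Pi^{-3})^Ne^{-NL/4+o(N)}\le e^{N(q-1)} .
\label{irregular}
\end{equation}
By inversion symmetry the same holds for upper stars. We call a configuration {\it regular} if it belongs to neither of these two sets.

The bonds of a block $Q$ are, by definition, those in the lower stars of its $L^3$ sites. The lower stars of $i$ and $i+a_k$ both meet the upper star of one site: $i-a_2$ for $k=1,3$, and $i-a_1$ for $k=2$. A mixed block must therefore contain a mixed lower star or share a bond with a mixed upper star. In a regular configuration, at most a fraction $7/L$ of the blocks of any tiling are mixed.

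Let $\xi_\alpha$ be the mean gap of direction $\alpha$ in $Q$. We measure the strain of the block by
\[
\Phi_Q=\sum_\alpha|2\Gamma\xi_\alpha-1|,\qquad\sum_\alpha|2\Pi\xi_\alpha-1|,\qquad\sum_\alpha2\Pi\xi_\alpha ,
\]
for short, long and mixed blocks respectively.

\medskip\noindent{\bf Lemma 4.} {\it Fix the positions of the particles which precede $Q$. Let $Z_Q$ be the integral of $e^{tL^3\Phi_Q}\prod_{b\in Q}w_be^{\Pi|d_b|^2/20}$ over the configurations of $Q$ of a given type. Then}
\[
L^{-3}\ln Z_Q\le\begin{cases}
S-3\ln\Pi_*+t\zeta+C\ln L/L&\text{(short)},\\
S-3\ln\Pi+t\zeta+C\ln L/L&\text{(long)},\\
S-3\ln\Pi_*+C&\text{(mixed)}.
\end{cases}
\]

\noindent{\it Proof.} For a mixed block $tL^3\Phi_Q\le\Pi\sum\xi_b/4$. The bound follows from (\ref{wt}), Lemma 3 and $S\ge-C$.

Otherwise put $\tau=1/2\Gamma$ (short) or $\tau=1/2\Pi$ (long), and $z_b=\xi_b/\tau\in[0,4M]$. The factor $w_be^{\Pi|d_b|^2/20}$ is at most
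\[
\exp(K-z_b/2+2M^2/K)\quad\text{(short)},\qquad\exp(-z_b/2+Ke^{-K}+5M^2/\Pi)\quad\text{(long)}.
\]
The correction terms in these exponents are below $1/L$.

Choose one configuration $y^*$ of the given type, and write any other as $y^*+\tau u$, with $u=0$ outside $Q$. Both have $|d_b|\le L^{-7}$, so for $b=(j,i)$
\[
\left|z_b-z_b^*-e_\alpha\cdot(u_i-u_j)\right|\le CL^{-7}\max|u| .
\]
Summing along lines parallel to $a_1,a_2,a_3$ gives $\max|u|\le CL(M+L^{-7}\max|u|)$. Hence $\max|u|\le CL^6$, and the error above is at most $C/L$.

Divide the range of the face displacements into cubes of side $1/L$, which gives at most $e^{CL^2\ln L}$ cells. Identify the bonds of $Q$ with those of the lattice of period $L$. A bond entering $Q$ from outside is thereby attached to a face site, whose displacement is fixed up to $C/L$ within a cell. Each cell thus has a vector $g$, independent of $u$, such that
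\[
0\le z_b\le g_b+(Du)_b\le z_b+C/L .
\]
The admissible $u$ in the cell have volume at most $CL^{18}\Omega(g)$. Since $Du$ sums to zero in each direction, the directional means of $z$ equal $g_\alpha$ up to $C/L$. The cell contributes at most
\[
\tau^{3L^3}\,\Omega(g)\exp\left[L^3\left(-3\bar g+t\Phi(g)\right)+CL^2\right],
\]
multiplied by $e^{6KL^3}$ in the short case. Lemma 1 and the sum over cells complete the proof. $\Box$

\medskip
{\it Coherency.} The last ingredient says that two different pure dilatations cannot be mixed in one lattice. It is a lattice form of the rigidity of incompatible wells \cite{Wells}. An overbar denotes the mean over sites.

\medskip\noindent{\bf Lemma 5.} {\it Let $u$ be periodic and $h_\alpha(i)=h_0+e_\alpha\cdot(u_i-u_{i-e_\alpha})$, with $h_0$ constant. Let $\chi(i)\in\{0,1\}$ be periodic with mean $\theta$, and let $s$ be the fraction of bonds across which $\chi$ changes. Then}
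\[
\min(\theta,1-\theta)\le C\Big(s+\sum_\alpha\overline{|h_\alpha-\chi|}\Big).
\]

\noindent{\it Proof.} Extend all functions to be constant on primitive cells. Let $A_\alpha$ be the average over translations by $-\varsigma e_\alpha$, $0\le\varsigma\le1$. Let $\varepsilon$ be the symmetrized gradient of $A_1\cdots A_6u$, and put $E=\varepsilon+(h_0-\chi){\bf 1}$. Then
\[
e_\alpha\cdot Ee_\alpha=\Big(\prod_{\alpha'\ne\alpha}A_{\alpha'}\Big)h_\alpha-\chi .
\]
These six numbers determine $E$. Each $A_\alpha$ is a contraction in $L^1$, and the spatial mean of $|A_\alpha\chi-\chi|$ is at most $Cs$. The spatial mean $\|E\|$ of $|E|$ is therefore bounded by the right side of the lemma.

Any symmetrized gradient satisfies $\partial_j\partial_l\varepsilon_{jl}=\Delta\,{\rm tr}\,\varepsilon$. Substituting for $\varepsilon$ gives
\[
2(\chi-\theta)=\Delta^{-1}\partial_j\partial_l\left(E_{jl}-\delta_{jl}\,{\rm tr}\,E\right).
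\]
The periodic operators $\Delta^{-1}\partial_j\partial_l$ are of weak type $(1,1)$ \cite{CZ}, with a constant which by scaling does not depend on $n$. Thus the right side has modulus at least 1 on a fraction at most $C\|E\|$ of the volume. The left side has modulus at least 1 on a fraction at least $\min(\theta,1-\theta)$. $\Box$

\section{Results and Discussion}

Given $\eta\in(0,1/10)$, we call a configuration
\begin{align*}
\text{\it condensed}\quad&\text{if}\quad\beta P(v-v_0)\le\eta\quad\text{and}\quad|U/N\epsilon+6|\le\eta,\\
\text{\it expanded}\quad&\text{if}\quad|\beta P(v-v_0)-3|\le\eta\quad\text{and}\quad|U/N\epsilon|\le\eta .
\end{align*}

\noindent{\bf Theorem.} {\it For every $\eta\in(0,1/10)$ there are $K_0$ and $c>0$ with the following property. Suppose that $K=\epsilon/k_BT$ and $\kappa$ satisfy
\[
K\ge K_0,\qquad\kappa\sigma\,Ke^{-2K}\ge K_0 ,
\]
and consider the HSAY crystal (\ref{crystal}) in the isobaric ensemble with $P_*/2\le P\le2P_*$.

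(a) For all large $N$, the crystal is either condensed or expanded with probability at least $1-e^{-cN}$.

(b) With the same probability, it is expanded if $P\le(1-\eta)P_*$ and condensed if $P\ge(1+\eta)P_*$.

(c) The Gibbs free energy per particle converges along subsequences of $N$. Every limit $\mu(P)$ fails to be differentiable at a pressure $P_t$ with $|P_t/P_*-1|\le\eta$. The coexisting volumes $v_e=\mu'(P_t^-)$ and $v_c=\mu'(P_t^+)$ satisfy}
\[
|\beta P_t(v_e-v_0)-3|\le\eta,\qquad0\le\beta P_t(v_c-v_0)\le\eta .
\]

\noindent{\it Proof.} Let $\zeta$ be a sufficiently small absolute multiple of $\eta^2$. Fix $\lambda$ and a tiling by blocks, and let $\theta$ be the fraction of long blocks. Define
\[
J(\theta)=\begin{cases}3\theta\ln(\Pi/\Pi_*),&\Pi\ge\Pi_*,\\3(1-\theta)\ln(\Pi_*/\Pi),&\Pi<\Pi_*,\end{cases}
\]
so that $S-3\theta\ln\Pi-3(1-\theta)\ln\Pi_*+J(\theta)=q$. Consider the sum of nonnegative terms
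\[
Y=tL^3\sum_Q\Phi_Q+\frac\Pi{20}\sum_b|d_b|^2+NJ(\theta).
\]
We insert the factor $e^Y$ in the weight of the regular configurations. There are at most $3^{N/L^3}$ ways of assigning types to the blocks, and at most a fraction $7/L$ of the blocks are mixed. For each assignment we integrate block by block with Lemma 4. The result is at most
\[
\exp\left[N(q+t\zeta+C\ln L/L)+o(N)\right].
\]
Choose $L$ so large that the terms $C\ln L/L$, here and in Lemma 2, are below $t\zeta$. The regular configurations with $Y\ge4t\zeta N$ then have weight at most $e^{N(q-2t\zeta)+o(N)}$.

Call a configuration {\it typical} if it is regular and has $Y<4t\zeta N$ for all $L^3$ translates of the tiling. By the last bound and (\ref{irregular}),
\begin{equation}
\text{weight of the atypical configurations}\le e^{N(q-2t\zeta)+o(N)}\quad\text{for every }\lambda .
\label{atypical}
\end{equation}
By Lemma 2 the total weight is at least $e^{N(q-t\zeta)}$. Atypical configurations therefore have probability at most $e^{-cN}$, with $c=t\zeta/2$.

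Now take a typical configuration, and let $Q_i$ be the block with its first corner at $i$. Put $\chi(i)=1$ if $Q_i$ is long and $\chi(i)=0$ otherwise. From here on $\theta$ is the mean of $\chi$. Averaging the bound on $Y$ over the tilings gives
\begin{equation}
\overline{\Phi_{Q_i}}\le4\zeta,\qquad\frac\Pi N\sum_b|d_b|^2\le10\zeta,\qquad J(\theta)\le\zeta .
\label{small}
\end{equation}

Let $h_\alpha(i)$ be $2\Pi$ times the mean of $\ell_b$ over the bonds of direction $\alpha$ in $Q_i$. It has the form required by Lemma 5, with $h_0=2\Pi(\lambda-1)$ and with $u$ replaced by $2\Pi$ times its block average. On short bonds $2\Pi\xi_b\le8Me^{-2K}\le\zeta$. Together with (\ref{xil}) and (\ref{small}), this gives
\begin{equation}
\sum_\alpha\overline{|h_\alpha-\chi|}\le C\zeta .
\label{close}
\end{equation}
The blocks at two neighbouring sites share bonds, so $\chi$ can change between them only if one is mixed. Hence $s\le C/L$, and Lemma 5 yields
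\[
\min(\theta,1-\theta)\le C\zeta .
\]

The mean of $h_\alpha$ is $2\Pi(\lambda-1)$, and $\beta P(v-v_0)=2\Pi(\lambda^3-1)$. Since $\Pi$ is large, (\ref{close}) implies $|\beta P(v-v_0)-3\theta|\le C\zeta$. By (\ref{tail}), $f\ge1-\zeta$ on short bonds and $f\le\zeta$ on long ones, so $|U/N\epsilon+6(1-\theta)|\le C\zeta$. This proves (a). The bound on $J$ in (\ref{small}) gives $\theta\le C\zeta/\eta$ for $P\ge(1+\eta)P_*$, and $1-\theta\le C\zeta/\eta$ for $P\le(1-\eta)P_*$. This proves (b).

The Gibbs free energies per particle are concave in $P$ and have bounded slope $\langle v\rangle$. They are bounded by Lemmas 2 and 3, so they converge along subsequences. Wherever a limit $\mu$ is differentiable, $v$ converges in probability to $\mu'(P)$ along the subsequence. At such points, (a) places $\beta P(\mu'-v_0)$ in $[0,\eta]$ or in $[3-\eta,3+\eta]$. Let $P_t$ be the supremum of the points where it lies in the second interval. By (b), $|P_t/P_*-1|\le\eta$. The one-sided derivatives of a concave function are the one-sided limits of its derivative, and (c) follows. $\Box$

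\medskip
Since $\eta$ is arbitrary, the theorem determines the low temperature part of the coexistence curve. As $K$ and $\kappa\sigma Ke^{-2K}$ tend to infinity, in any manner,
\begin{equation}
\frac{P_t}{P_*}\to1,\qquad
\frac{v_e-v_c}{v_0}\sim\frac{v_e-v_0}{v_0}\sim\frac{3\,k_BT}{2\,\kappa\sigma\,\epsilon}\,e^{2\epsilon/k_BT},
\label{law}
\end{equation}
and the energies per particle of the two solids differ by an amount which tends to $6\epsilon$.

The origin of (\ref{Pstar}) can be read from the proof. The expanded solid is a HS crystal held together by the external pressure, which exerts a force $k_BT\,\Pi/\sigma$ on each bond. The condensed solid is the same crystal held together by the contact force $k_BT\,\Gamma/\sigma$ of the tail. Passing from the first to the second gains an energy $6\epsilon$ per particle and loses an entropy $3k_B\ln(\Gamma/\Pi)$. A cell estimate of the kind used in Refs.~\cite{Bolhuis,Stell} suggests the same balance. The theorem shows that correlations leave even its prefactor unchanged, and that the change of state is a true singularity.

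The form of the tail, whose role was emphasized in Ref.~\cite{Rascon95}, enters only through (\ref{tail}). These bounds hold for every nonnegative $f$ which is convex and log-concave, with $f(0)=1$ and $f'(0)=-\kappa$. The theorem therefore applies unchanged to the triangular well and to the Asakura-Oosawa pair potential. For all these tails the asymptotic coexistence pressure depends only on the depth and the slope at contact. The square well does not satisfy (\ref{tail}) and is not covered.

We can also say something about the critical temperature. Fix one value of $\eta$ and put $T_0=\epsilon/k_BK_0$. The crystal has a first order transition at $T_0$ for every sufficiently large $\kappa$. If $T_c(\kappa)$ is the supremum of the temperatures at which it has one, then
\begin{equation}
\liminf_{\kappa\to\infty}T_c(\kappa)\ge T_0>0 .
\end{equation}
The nearly linear decrease found for $25\le\kappa\sigma\le67$ \cite{Bolhuis,Rascon95} must therefore level off. In this respect the Yukawa crystal behaves like the square well crystal, whose simulated $T_c$ stays finite as the range vanishes \cite{Bolhuis}.

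A further consequence follows because (\ref{atypical}) holds at fixed volume. If $\eta<\beta P_t(v-v_0)<3-\eta$, every configuration is atypical. The Helmholtz free energy per particle then lies at least $c\,k_BT$ above the common tangent, even as $N\to\infty$. The van der Waals loop of a defect-free crystal is thus not an artifact of mean field theory. Continuum elasticity predicts such a barrier from an assumed double-well energy \cite{Coherent}; here it follows from the pair potential. A real solid can remove it by forming incoherent interfaces.

These results have definite limits. Condition (\ref{crystal}) excludes vacancies, dislocations, other stackings and the fluid, and we do not prove that the unconstrained system crystallizes. The constant $K_0$ produced by the proof is very large. The theorem therefore gives no numerical value of $T_c$, and it does not reach the ranges $\kappa\sigma\le67$ studied in Ref.~\cite{Rascon95}. Finally, it shows that $v_c-v_0$ is negligible compared with $v_e-v_0$, but does not give its leading term.

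In summary, the isostructural transition of the HSAY crystal, known so far from simulations and approximate theories, has been derived from the partition function at finite temperature and finite range. Its low temperature coexistence curve is given by (\ref{Pstar}) and (\ref{law}), with no adjustable or numerically determined constant.

\end{document}
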